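\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, citecolor=red, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

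\begin{document}

\title{Sharp Velocity Averaging for the Wigner Equation\\ with H\"older Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem in [F. Golse, J. M\"oller: arXiv:2503.09924], the velocity averages of the Wigner function of a mixed state evolving in a Lipschitz potential are bounded in $H^{1/4}$ uniformly in $\hbar$, provided that the Hilbert-Schmidt norm of the state is $O(\hbar^{d/2})$. We improve this theorem in two ways. For the same states and potentials of class $C^\beta$ with $4/5<\beta\le2$, we prove a uniform bound in $H^{\beta/4}$, and find the exact growth in $1/\hbar$ of all the higher Sobolev norms up to $H^{1/2}$. For states whose operator norm is $O(\hbar^d)$, as prescribed by the Pauli principle, and for $3/4<\beta\le1$, we prove a uniform bound in $H^s_{loc}$ for all $s<\beta/3$. For these states and Lipschitz potentials, $1/4$ is therefore replaced with any exponent less than $1/3$, and the same gain follows for bounded, integrable solutions of the classical Liouville equation. The potentials may depend on time. In this class, neither of the exponents $\beta/4$ and $\beta/3$ can be increased, and there is no uniform gain of Sobolev regularity if $\beta<3/4$.
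\end{abstract}


\section{Introduction}

A solution $F\equiv F(t,x,\xi)$ of a kinetic equation is in general no smoother than its initial data, but its averages in the velocity $\xi$ are. If $F$ and $(\partial_t+\xi\cdot\nabla_x)F$ are square integrable, these averages belong to $H^{1/2}$: see \cite{Ag,GPS,GLPS}. For particles in a force field, $F$ solves the Liouville equation
\begin{equation}\label{Liouville}
\partial_tF+\xi\cdot\nabla_xF=\nabla_\xi\cdot(F\nabla_xV).
\end{equation}
When $\nabla_xV$ is bounded, the right-hand side is the $\xi$-derivative of an $L^2$ function, and the averaging lemma of DiPerna and Lions \cite{DL} gives $H^{1/4}$. For smooth forces, Berthelin and Junca \cite{BJ} recovered $H^{1/2}_{loc}$ by a local change of variables which removes the force term.

\bigskip
In quantum mechanics, $F$ is replaced with the Wigner function of a density operator $R_\hbar$, and one asks for estimates which survive the limit $\hbar\to0$. The first such estimate is due to Golse and M\"oller \cite{GM}; see also the survey \cite{GMM}. Assuming that $\tr(R_\hbar^2)=O(\hbar^d)$, they applied the DiPerna-Lions lemma to the Wigner equation, and obtained a uniform $H^{1/4}$ bound for Lipschitz potentials, together with an $H^{1/2}$ bound of order $\hbar^{-1/2}$ for bounded potentials. Their more recent paper \cite{GM2} treats electromagnetic fields, where it gives compactness without a uniform gain of regularity. To our knowledge, $1/4$ has remained the best uniform exponent, and no uniform gain was known for potentials which are not Lipschitz continuous.

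\smallskip
These proofs regard the force term as an arbitrary source. Our purpose is to find out how much more can be obtained from its structure, when $V$ is of class $C^\beta$ in $x$ and only measurable in $t$. Notation and basic tools are gathered in section \ref{sec:Prelim}.

Our first main result, Theorem \ref{thm:HS} in section \ref{sec:HS}, keeps the assumption of \cite{GM} on the states. It gives a uniform $H^{\beta/4}$ bound for $4/5<\beta\le2$, and an $H^{1/2}$ bound of order $\hbar^{-(2-\beta)/(4+2\beta)}$ for $0\le\beta\le2$. The two statements of \cite{GM} are the cases $\beta=1$ of the former bound and $\beta=0$ of the latter. In particular, the full half derivative is gained uniformly in $\hbar$ for potentials of class $C^{1,1}$.

Our second and most important result is Theorem \ref{thm:Pauli} in section \ref{sec:Pauli}, for which section \ref{sec:Coarse} is a preparation. If $R_\hbar=O(\hbar^d)$ in operator norm and $3/4<\beta\le1$, the uniform gain is any $s<\beta/3$, locally in $x$. Thus the exponent $1/4$ is exceeded without any additional regularity of the potential. We have not found the classical counterpart of this statement, Corollary \ref{cor:Classical}, in the literature either.

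Finally, section \ref{sec:Sharp} is devoted to negative results, all based on trapped particles. Proposition \ref{prop:HS} shows that the exponents in Theorem \ref{thm:HS} are optimal. Proposition \ref{prop:Pauli} shows that neither $\beta/3$ nor the threshold $3/4$ in Theorem \ref{thm:Pauli} can be improved.

\smallskip
Several ideas used below come from earlier work. The positive commutator approach to velocity averaging is due to Jabin, Lin and Tadmor \cite{JLT} and to Ars\'enio and Lerner \cite{AL}, and our multiplier is a truncation of the one in \cite{JLT}. Smoothing a rough coefficient at a scale which depends on the frequency is familiar from the theory of Strichartz estimates \cite{BC,Ta}. That a force becomes more regular when integrated along trajectories was exploited by Champagnat and Jabin \cite{CJ} to solve Newton's equations with forces in $H^{3/4}$. Such averaging was combined with Young's integral \cite{Yo} by Catellier and Gubinelli \cite{CG}, in the context of regularization by noise. The new step here is to apply the averaging estimate which is being proved to the force term in its own proof. This is possible because a product of solutions of the von Neumann equation is again a solution.


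\section{Preliminaries}\label{sec:Prelim}

Throughout the paper, $0<\hbar\le1$ and $J:=(-T,T)$, while $I=[t_0,t_1]$ is a subinterval of $[-T,T]$. The particle mass is $1$, which amounts to rescaling $t$ and $V$. We write $D:=-i\nabla$ and $\la y\ra:=(1+|y|^2)^{1/2}$. The Fourier variable of $x$ is $k$, and $\lambda,\mu,\nu$ run through $\{1,2,4,\dots\}$. We denote by $\Pi_1$ the projection on the frequencies $|k|\le1$, and by $\Pi_\lambda$ the projection on $\lambda/2<|k|\le\lambda$ for $\lambda\ge2$. A function is called \emph{Gevrey} if its derivatives of order $n$ are bounded by $C^{n+1}(n!)^2$. We fix a radial Gevrey function $\chi$ with $\mathbf 1_{B(0,1)}\le\chi\le\mathbf 1_{B(0,2)}$.

For a real-valued Borel function $V\equiv V(t,x)$ on $[-T,T]\times\R^d$, set
\[
[V]_\beta:=\sup_{t,\,x\ne x'}\frac{|V(t,x)-V(t,x')|}{|x-x'|^\beta}\quad\text{if }0\le\beta\le1,
\]
and $[V]_\beta:=\|\nabla_xV\|_\infty+[\nabla_xV]_{\beta-1}$ if $1<\beta\le2$. We always assume that $[V]_\beta\le A$. Adding a function of $t$ to $V$ has no effect in what follows, so that we may take $V(t,0)=0$. The constants implied by $\lesssim$ may depend on $d,\beta,A,T$, on Sobolev exponents and on fixed cutoff or test functions, but never on $\hbar$, on $I$ or on the frequencies.

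For $\Lambda\ge1$, let $V_{\le\Lambda}:=\chi(D_x/\Lambda)V$. Set $V_1:=V_{\le1}$, and $V_\mu:=V_{\le\mu}-V_{\le\mu/2}$ for $\mu\ge2$. The usual estimates for mollifiers with vanishing moments read
\begin{equation}\label{LP}
\|\nabla V_\mu\|_\infty\lesssim\mu^{1-\beta},\qquad\|V-V_{\le\Lambda}\|_\infty\lesssim\Lambda^{-\beta},\qquad\|\nabla^2V_{\le\Lambda}\|_\infty\lesssim\Lambda^{2-\beta}.
\end{equation}
Let $\cP_\mu$ be the set of measurable functions $\Phi(t,x)$ with $|\Phi|\le1$ whose spectrum in $x$ lies in $\{\mu/2\le|k|\le2\mu\}$, or in $\{|k|\le2\}$ if $\mu=1$. By Bernstein's inequality, $(2\mu)^{-|\alpha|}\partial_x^\alpha$ maps $\cP_\mu$ into itself.

\smallskip
As in \cite{GM}, we work in the Weyl variables $(x,y)$, defined by
\[
X=x+\tfrac\hbar2y,\qquad Y=x-\tfrac\hbar2y.
\]
The norm and the inner product of $L^2(\R^d_x\times\R^d_y)$ are denoted by $\|\cdot\|$ and $\la\cdot,\cdot\ra$, and the norm of $L^2(I\times\R^{2d})$ by $\|\cdot\|_I$. To $f\equiv f(x,y)$ we associate the operator $\Op(f)$ on $L^2(\R^d)$ whose integral kernel at $(X,Y)$ is $\hbar^{-d}f(x,y)$. Define $f\circ g$, $f^\dagger$ and $\|f\|_\op$ by
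\[
\Op(f\circ g)=\Op(f)\Op(g),\qquad\Op(f^\dagger)=\Op(f)^*,\qquad\|f\|_\op=\|\Op(f)\|_{L^2\to L^2}.
\]
Then $f^\dagger(x,y)=\overline{f(x,-y)}$, and
\[
\la f,g\ra=\hbar^d\tr(\Op(f)^*\Op(g)),\qquad\max(\|f\circ g\|,\|g\circ f\|)\le\|f\|\,\|g\|_\op.
\]
Composing $\Op(f)$ on the left, resp.\ on the right, with the multiplication by $\Phi$ amounts to multiplying $f$ by $\Phi(X)$, resp.\ by $\Phi(Y)$. Composing it on the left with the momentum $p=\hbar D$ gives $p\circ f:=(\frac\hbar2D_x+D_y)f$. Translations in $(x,y)$ and multiplications by $e^{i(k\cdot x+\xi\cdot y)}$ compose $\Op(f)$ with a unitary operator on each side, and therefore preserve $\|f\|_\op$.

A density operator is an operator $R=R^*\ge0$ with $\tr R=1$. Writing $R=\hbar^d\Op(f)$, one has $\|f\|^2=\hbar^{-d}\tr(R^2)$. The Wigner function of $R$ is $W_\hbar[R]=(2\pi)^{-d}\mathcal F_{y\to\xi}f$, and its velocity average against $\psi\in\mathcal S(\R^d)$ is
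\[
\rho_\psi[R](x):=\int_{\R^d}W_\hbar[R](x,\xi)\psi(\xi)\dd\xi=\tfrac1{(2\pi)^d}\int_{\R^d}f(x,y)\hat\psi(y)\dd y.
\]
We also denote the last expression by $\rho_\psi[f]$, for any $f\in L^2$. The von Neumann equation
\begin{equation}\label{vN}
i\hbar\partial_tR=[-\tfrac{\hbar^2}2\Delta+V(t,\cdot),R]
\end{equation}
becomes $\cD f=0$, where
\[
\cD:=\partial_t+\cT-\delta[V],\qquad\cT:=D_x\cdot\nabla_y,\qquad\delta[V]:=\frac{V(t,X)-V(t,Y)}{i\hbar}.
\]
By a \emph{solution}, we mean any complex-valued $f\in L^\infty(J;L^2)$ such that $\cD f=0$ in the sense of distributions. Its averages satisfy
\begin{equation}\label{Moment}
\partial_t\rho_\psi[f]+\nabla_x\cdot\rho_{\xi\psi}[f]=G,\qquad G:=\rho_\psi[\delta[V]f].
\end{equation}

By \cite{Fu}, the Schr\"odinger equation has a strongly continuous unitary propagator if the potential is real, measurable, locally bounded and smooth in $x$, with each $x$-derivative of order $\ge2$ bounded. This applies to $V_1$. Adding the bounded perturbation $V-V_1$, we get a propagator $U(t,t')$ for $V$. Define $S(t,t')$ by
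\[
\Op(S(t,t')f)=U(t,t')\Op(f)U(t,t')^*.
\]
This map preserves $\circ$, $\dagger$ and both norms $\|\cdot\|$ and $\|\cdot\|_\op$.

\begin{lemma}\label{lem:Energy}
The solutions are the functions $t\mapsto S(t,0)f^{in}$ with $f^{in}\in L^2$. If $f,g,\cD f,\cD g$ belong to $L^\infty(J;L^2)$, then
\begin{equation}\label{Energy}
\tfrac{\mathrm d}{\mathrm dt}\la f,g\ra=\la\cD f,g\ra+\la f,\cD g\ra.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be a solution and let $\chi_n:=\chi(D_x/n)\chi(y/n^2)$. For fixed $\hbar$, the commutators of $\chi_n$ with $\cT$ and with $\delta[V_1]$ are $O(1/n)$ in norm, while its commutator with the bounded function $\delta[V-V_1]$ tends to $0$ strongly. Hence $\cD\chi_nf\to0$ in $L^1(J;L^2)$. Now $\cT$ is skew-adjoint, and $\delta[V]$ is imaginary and bounded on the support of $\chi_nf$. Therefore $\|f(t)\|$ is constant. This gives uniqueness for the Cauchy problem, hence Duhamel's formula, and \eqref{Energy} follows since $S(t,t')$ is unitary.
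\end{proof}

\begin{lemma}\label{lem:Elem}
(i) If $\Phi\in\cP_\mu$ and $0\le\sigma\le1$, then $\|\Phi(t,\cdot)h\|_{H^{-\sigma}}\lesssim\mu^{-\sigma}\|h\|_{H^\sigma}$.

\noindent
(ii) If $\partial_t\rho+\nabla_x\cdot j=G$ on $J\times\R^d$ and $0\le s\le\frac12$, then
\begin{align}
\|\rho\|_{H^s(J\times\R^d)}&\lesssim\|(\rho,j)\|_{L^2_tH^s_x}+\|G\|_{L^2_tH_x^{-1/2}},\label{Time1}\\
\|\rho\|^2_{H^{1/2}(J\times\R^d)}&\lesssim\|(\rho,j)\|^2_{L^2_tH^{1/2}_x}+\|\rho\|_{L^2}\|G\|_{L^2}.\label{Time2}
\end{align}
\end{lemma}

\begin{proof}
Statement (i) is obvious if $\sigma=0$ or $\mu=1$. If $\mu\ge2$, then $\Phi=\mu^{-1}\nabla\cdot\Psi$ with $|\Psi|\lesssim1$, so that $\mu\Phi h=\nabla\cdot(\Psi h)-\Psi\cdot\nabla h$. This proves the case $\sigma=1$, and one concludes by interpolation.

For (ii), extend $\rho$ by even reflections, and $j,G$ by odd reflections, to periodic functions of $t$. Their Fourier transforms satisfy $|\tau||\hat\rho|\le|k||\hat j|+|\hat G|$. Multiplying by $|\hat\rho|$ gives \eqref{Time2}, and the inequality $|\tau|^s\le\la k\ra^s+|\tau|\la k\ra^{s-1}$ gives \eqref{Time1}.
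\end{proof}

Finally, we introduce the multiplier. For $0\le\phi\in\mathcal S(\R^d)$, $r\ge1$ and $L>0$, set
\begin{equation}\label{DefN}
N:=n(D_x,y),\qquad n(k,y):=\phi\Big(\frac k\lambda\Big)\frac k\lambda\cdot\frac y{(r^2+|y|^2)^{1/2}}\,\chi\Big(\frac yL\Big).
\end{equation}
This operator is self-adjoint and bounded uniformly in $\lambda,r,L$. The symbol of $[\cT,N]$ is
\begin{equation}\label{Positive}
k\cdot\nabla_yn\ge\frac{|k|^2}\lambda\phi\Big(\frac k\lambda\Big)\Big(w_r(y)^2-\frac CL\Big),\qquad w_r(y)^2:=\frac{r^2}{(r^2+|y|^2)^{3/2}}.
\end{equation}
Indeed, the Hessian of $(r^2+|y|^2)^{1/2}$ is bounded below by $w_r^2$, the gradient of $\chi(y/L)$ is $O(1/L)$, and $w_r^2\le1/L$ wherever $\chi(y/L)\ne1$. Notice that $w_r\le1$ and that $w_1=\la y\ra^{-3/2}$.


\section{Quantum and semiclassical velocity averaging with H\"older potentials}\label{sec:HS}

In this section, we consider density operators such that
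\begin{equation}\label{HS}
\sup_{|t|\le T}\tr(R_\hbar(t)^2)\le C_0^2(2\pi\hbar)^d.
\end{equation}
For comparison, here is the main theorem of \cite{GM}.

\begin{theorem}[Golse-M\"oller]\label{thm:GM}
Let $V\equiv V(x)$ be continuous, let $R_\hbar$ be a family of density operators solving \eqref{vN} and satisfying \eqref{HS}, and let $\psi\in\mathcal S(\R^d)$. If $V$ is bounded, then $\rho_\psi[R_\hbar]=O(\hbar^{-1/2})$ in $H^{1/2}(J\times\R^d)$. If $V$ is Lipschitz continuous, then $\rho_\psi[R_\hbar]=O(1)$ in $H^{1/4}(J\times\R^d)$.
\end{theorem}

In the commutator $[\delta[V],N]$, the variable $y$ is only a parameter. This commutator can therefore be estimated uniformly in $\hbar$ without any semiclassical expansion, which leads to the following extension of Theorem \ref{thm:GM}.

\begin{theorem}\label{thm:HS}
Let $0\le\beta\le2$ and $[V]_\beta\le A$. Let $R_\hbar$ be a family of density operators which are weak solutions of \eqref{vN} and satisfy \eqref{HS}, and let $\psi\in\mathcal S(\R^d)$. There exists $C\equiv C(d,\beta,A,T,\psi)$ with the following properties.

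\noindent
(1) For all $\hbar\in(0,1]$,
\[
\|\rho_\psi[R_\hbar]\|_{H^{1/2}(J\times\R^d)}\le CC_0\,\hbar^{-\frac{2-\beta}{2(2+\beta)}}.
\]
(2) If $\beta>\frac45$, then
\[
\sup_{0<\hbar\le1}\|\rho_\psi[R_\hbar]\|_{H^{\beta/4}(J\times\R^d)}\le CC_0,
\]
and, more generally,
\[
\|\rho_\psi[R_\hbar]\|_{H^s(J\times\R^d)}\le CC_0\,\hbar^{-\frac{4s-\beta}{2(2+\beta)}},\qquad\tfrac\beta4\le s\le\tfrac12.
\]
\end{theorem}

\begin{proof}
Let $f$ be any solution. In \eqref{DefN}, take $\lambda\ge2$ and $\phi$ supported in $\{\frac14<|k|<2\}$, with $\phi=1$ on $\{\frac12\le|k|\le1\}$. Let $\Pi'_\lambda$ be the projection on $\lambda/4<|k|\le4\lambda$, so that $\|Nf\|\lesssim\|\Pi'_\lambda f\|$.

For fixed $y$, the operator $N$ is a convolution in $x$. Its kernel has first absolute moment $O(1/\lambda)$, and vanishes if $|y|>2L$. By \eqref{LP}, the Lipschitz constant of $\delta[V_{\le\Lambda}]$ in $x$ is $O(\Lambda^{2-\beta}|y|)$. Hence the norm of $[\delta[V_{\le\Lambda}],N]$ on $L^2_x$ is $O(\Lambda^{2-\beta}\lambda^{-1}|y|\mathbf 1_{|y|\le2L})$. Applying \eqref{Energy} with $g=Nf$ and using \eqref{Positive}, we find that
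\begin{equation}\label{Basic}
\begin{aligned}
\lambda\|w_r\Pi_\lambda f\|_I^2\lesssim{}&\|\Pi'_\lambda f(t_0)\|^2+\|\Pi'_\lambda f(t_1)\|^2+\frac\lambda L\|\Pi'_\lambda f\|_I^2\\
&+\frac{\Lambda^{2-\beta}}\lambda\big\||y|^{1/2}\mathbf 1_{|y|\le2L}f\big\|_I^2+\int_I|\la\delta[V-V_{\le\Lambda}]f,Nf\ra|\dd t.
\end{aligned}
\end{equation}

\smallskip
To prove (1), choose
\[
\Omega:=\hbar^{-\frac{2-\beta}{2+\beta}},\qquad\Lambda:=\hbar^{-\frac2{2+\beta}},\qquad L:=\lambda/\Omega,
\]
so that $\Lambda^{2-\beta}=\Omega^2$ and $|\delta[V-V_{\le\Lambda}]|\lesssim\hbar^{-1}\Lambda^{-\beta}=\Omega$. The last term in \eqref{Basic} is bounded by a constant times $\|\Pi'_\lambda(\delta[V-V_{\le\Lambda}]f)\|_I\|\Pi'_\lambda f\|_I$, which does not depend on $r$. We sum in $\lambda$, using the Cauchy-Schwarz inequality and the bound $\sum_{\lambda\ge\Omega|y|/2}|y|/\lambda\lesssim1/\Omega$. Since the term $\lambda=1$ is trivial, this gives
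\begin{equation}\label{Quantum}
\|w_1\la D_x\ra^{1/2}f\|_I^2\lesssim\sum_\lambda\lambda\sup_{r\ge1}\|w_r\Pi_\lambda f\|_I^2\lesssim(1+\Omega|I|)\|f\|^2.
\end{equation}
Normalize $f$ by $\|f\|=1$. By the Cauchy-Schwarz inequality in $y$, both $\rho_\psi[f]$ and $\rho_{\xi\psi}[f]$ are $O(1)$ in $L^2$ and $O(\Omega^{1/2})$ in $L^2_tH^{1/2}_x$. Moreover $|\delta[V]|\le A\max(1,\hbar^{\beta-1})\la y\ra\le A\Omega\la y\ra$, since $1-\beta\le\frac{2-\beta}{2+\beta}$. Thus $\|G\|_{L^2}\lesssim\Omega$ in \eqref{Moment}, and (1) follows from \eqref{Time2}.

\smallskip
To prove (2), keep $\|f\|=1$ and set
\[
a_\lambda:=\lambda^{\beta/4}\sup_{r\ge1}\|w_r\Pi_\lambda f\|_J.
\]
By \eqref{Quantum}, the sequence $a$ belongs to $\ell^2$ for each $\hbar$. This time, we use \eqref{Basic} on $[-T,T]$ with $L=\lambda^{\beta/2}$ and $\Lambda=8\lambda$, and multiply it by $L/\lambda\le1$. The contribution $c_\lambda$ of the first four terms on the right-hand side satisfies $\sum_\lambda c_\lambda\lesssim1$, because $L\Lambda^{2-\beta}\lambda^{-2}\lesssim1/L$ and $\sum_\lambda|y|\lambda^{-\beta/2}\mathbf 1_{|y|\le2\lambda^{\beta/2}}\lesssim1$.

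In the last term, write $V-V_{\le8\lambda}=\sum_{\mu\ge16\lambda}V_\mu$. Since the spectrum of $Nf$ lies in $\{|k|\le2\lambda\}$, one can replace $\delta[V_\mu]f$ with $\delta[V_\mu]\Pi'_\mu f$. For $|y|\le2L$, one has $|\delta[V_\mu]|\lesssim L\mu^{1-\beta}$ and $w_L\gtrsim L^{-1/2}$. Therefore
\[
\frac L\lambda\int_J|\la\delta[V_\mu]f,Nf\ra|\dd t\lesssim\frac{L^{5/2}}\lambda\mu^{1-\beta}\|w_L\Pi'_\mu f\|_J\|\Pi'_\lambda f\|_J,
\]
and we arrive at
\[
a_\lambda^2\lesssim c_\lambda+\|\Pi'_\lambda f\|_J\sum_{\mu>\lambda}(\lambda/\mu)^{\frac{5\beta}4-1}a_\mu.
\]
Since $\beta>\frac45$ and $a_1\lesssim1$, Young's convolution inequality gives $\|a\|_{\ell^2}^2\lesssim1+\|a\|_{\ell^2}$. Hence
\[
\|w_1\la D_x\ra^{\beta/4}f\|_J\lesssim\|a\|_{\ell^2}\lesssim1.
\]
This bounds $\rho_\psi[f]$ and $\rho_{\xi\psi}[f]$ in $L^2_tH_x^{\beta/4}$. For fixed $y$, the function $\delta[V_\mu]$ belongs to $C|y|\mu^{1-\beta}\cP_\mu$. By Lemma \ref{lem:Elem} (i),
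\[
\|G\|_{L^2_tH_x^{-\beta/4}}\lesssim\sum_\mu\mu^{1-\beta-\beta/4}\|w_1\la D_x\ra^{\beta/4}f\|_J\lesssim1.
\]
The first estimate in (2) now follows from \eqref{Time1}, and the second by interpolation with (1).
\end{proof}

\begin{remark}
For a Lipschitz potential, the $H^{1/2}$ norm of $\rho_\psi[R_\hbar]$ is $O(\hbar^{-1/6})$. For a potential which is both bounded and Lipschitz continuous, Theorem \ref{thm:GM} gives $O(\hbar^{-1/2})$.
\end{remark}


\section{Coarse-graining operators and the force term}\label{sec:Coarse}

In the proof above, the force term was estimated at each instant of time. To go beyond $\beta/4$, we shall use cancellations in its time integral. As a preparation, this section puts the force term in a form which is compatible with the product $\circ$. We assume here that $0<\beta\le1$ and that $1\le L\le\lambda\le1/\hbar$.

\begin{definition}
For each integer $j\ge0$, let $\cB_j$ be the set of functions $\kappa\equiv\kappa(a_1,a_2,a_3,a_4)$ in $C^\infty((\R^d)^4)$, supported in $[-4,4]^{4d}$, such that $|\partial^\alpha\kappa|\le e^{(|\alpha|+j)^2}$ for all $\alpha$. Let $\cM_j\equiv\cM_j(\lambda,L)$ be the set of operators
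\[
Mf(x,y)=\lambda^d\iint\kappa\Big(\frac{x+x'}2,\frac{y+y'}{2L},\lambda(x-x'),y-y'\Big)f(x',y')\dd x'\dd y',\qquad\kappa\in\cB_j.
\]
\end{definition}

Such an operator localizes the Wigner function in a region of unit size, and smooths it at the scales $1/\lambda$ in position and $1/L$ in velocity.

In this section and the next, $c$ denotes a positive integer, and $E_j$ a quantity of the form $e^{C(1+j)^2}$. Both $c$ and $C$ may increase from one line to another, but they do not depend on $j,\hbar,\lambda,L$. Differentiation and multiplication by a fixed constant map $\cB_j$ into $\cB_{j+c}$. So does multiplication by any polynomial $Q$ with $|Q|\le1$ on the complex polydisc of radius $5$, whatever its degree. Indeed, Cauchy's estimates give $|\partial^\alpha Q|\le\alpha!\le e^{|\alpha|^2}$ on $[-4,4]^{4d}$, so that $|\partial^\alpha(Q\kappa)|\le2^{|\alpha|}e^{(|\alpha|+j)^2}$.

\begin{lemma}\label{lem:M}
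Let $M\in\cM_j$.

\noindent
(i) One has $\|Mf\|\le E_j\|f\|$ and $\|Mf\|_\op\le E_j\|f\|_\op$, and $Mf=0$ for $X\notin[-9,9]^d$.

\noindent
(ii) The operators $M^*$, $f\mapsto(Mf^\dagger)^\dagger$ and $f\mapsto p_i\circ Mf$ for $1\le i\le d$ belong to $\cM_{j+c}$.

\noindent
(iii) On $L^2(\R^{2d})$, the norm of $[\cT,M]$ is at most $E_j\lambda/L$, and that of $[\cD,M]$ is at most $E_j/\hbar$.
\end{lemma}

\begin{proof}
By Fourier inversion in $(a_1,a_2)$, the operator $M$ is a superposition of translations composed with multiplications by plane waves, with total weight $\lesssim\|\kappa\|_{C^{2d+1}}$. This gives the two bounds in (i). On the support of $Mf$, all the components of $x$ and of $\hbar y$ are at most $6$ in absolute value, which completes (i).

Write $\nabla_1,\dots,\nabla_4$ for the gradients in $a_1,\dots,a_4$. The operators in (ii) correspond to
\[
\bar\kappa(a_1,a_2,-a_3,-a_4),\quad\bar\kappa(a_1,-a_2,a_3,-a_4),\quad-i\big(\tfrac\hbar4\nabla_1+\tfrac1{2L}\nabla_2+\tfrac{\hbar\lambda}2\nabla_3+\nabla_4\big)\kappa,
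\]
while $[\cT,M]$ corresponds to $-i(\nabla_1\cdot\nabla_4+\frac\lambda L\nabla_2\cdot\nabla_3)\kappa$. Finally, $|\delta[V]|\lesssim1/\hbar$ at both points $(x,y)$ and $(x',y')$ on the support of the kernel of $M$.
\end{proof}

Call \emph{elementary of type $(\mu,j)$} the operators $\Phi(t,X)M$ and $\Phi(t,Y)M$ with $\Phi\in\cP_\mu$ and $M\in\cM_j$, as well as their adjoints. The \emph{mass} of a countable linear combination with constant coefficients is the sum of the moduli of these coefficients. Set $\ell:=\log(4\lambda)$.

\begin{lemma}\label{lem:Decomp}
If $M\in\cM_j$, then $[\delta[V],M]=\mathcal R+\sum_\mu\mathcal E_\mu$, where the norm of $\mathcal R$ on $L^2(\R^{2d})$ is at most $E_j\ell\lambda^{1-\beta}$, and where $\mathcal E_\mu$ is a combination of elementary operators of type $(\mu,j+c)$ with mass
\[
\lesssim L\mu^{1-\beta}\min(1,\mu/\lambda).
\]
\end{lemma}

\begin{proof}
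We begin with an observation. Let $\Phi\in\cP_\mu$, and let $b$ be such that $\mu b$ is a linear function of $(a_1,\dots,a_4)$ with coefficients bounded by $1$. Then the operator obtained by multiplying the kernel of $M$ by $\Phi(X+b)$, or by $\Phi(Y+b)$, is a combination of elementary operators of type $(\mu,j+c)$ with mass $\lesssim1$. Indeed, $\Phi$ is entire and
\[
\Phi(X+b)=\sum_\alpha\frac{(2C)^{|\alpha|}}{\alpha!}\cdot\frac{\partial^\alpha\Phi(X)}{(2\mu)^{|\alpha|}}\cdot\Big(\frac{\mu b}C\Big)^\alpha.
\]
The second factor belongs to $\cP_\mu$, and the third is bounded by $1$ on the polydisc of radius $5$ if $C=20d$. The same conclusion holds for averages over such shifts $b$, since only the third factor has to be averaged.

The series $\sum_\mu[\delta[V_\mu],M]$ converges in norm for fixed $\hbar$, by \eqref{LP}. Its general term is obtained by multiplying the kernel of $M$ by $\delta[V_\mu](x,y)-\delta[V_\mu](x',y')$. Recall that
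\[
z:=x-x'=a_3/\lambda,\qquad y=La_2+a_4/2.
\]

Assume first that $\mu\le\lambda$. One has $|\delta[V_\mu](x',y)-\delta[V_\mu](x',y')|\lesssim\mu^{1-\beta}|y-y'|$. We put these terms in $\mathcal R$, and Schur's test gives the announced bound. There remains
\[
\delta[V_\mu](x,y)-\delta[V_\mu](x',y)=\frac1{i\hbar}\int_0^1z\cdot\big(\nabla V_\mu(X-\sigma z)-\nabla V_\mu(Y-\sigma z)\big)\dd\sigma.
\]
If $\hbar\mu L\ge1$, we apply the observation to each of the two terms, and get a mass $\lesssim\mu^{1-\beta}/(\hbar\lambda)\le L\mu^{2-\beta}/\lambda$. If $\hbar\mu L<1$, we write the right-hand side as
\[
-i\int_0^1\!\!\int_0^1z\cdot\nabla^2V_\mu(X-\sigma z-\sigma'\hbar y)\,y\dd\sigma\dd\sigma',
\]
and the observation gives again a mass $\lesssim L\mu^{2-\beta}/\lambda$.

Assume next that $\mu>\lambda$. Since $[\delta[V_\mu],M]=\delta[V_\mu]M+(\delta[V_\mu]M^*)^*$, it is enough to consider $\delta[V_\mu]M$. If $\hbar\mu L\ge1$, this is already a combination with mass $\lesssim\mu^{-\beta}/\hbar\le L\mu^{1-\beta}$. Otherwise, apply the observation to $\delta[V_\mu]=-i\int_0^1y\cdot\nabla V_\mu(X-\sigma\hbar y)\dd\sigma$.
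\end{proof}


\section{Semiclassical velocity averaging and the Pauli principle}\label{sec:Pauli}

We now consider density operators such that
\begin{equation}\label{Pauli}
0\le R_\hbar(t)\le C_0(2\pi\hbar)^d\,\mathrm{Id}.
\end{equation}
This condition is propagated by \eqref{vN}, and implies that $\tr(R_\hbar^2)\le C_0(2\pi\hbar)^d$. It is the quantum counterpart of an $L^\infty$ bound on $F$. By the Pauli principle, it is satisfied by the normalized one-particle density operator of any state of at least $(2\pi\hbar)^{-d}/C_0$ fermions.

\begin{theorem}\label{thm:Pauli}
Let $\frac34<\beta\le1$ and $[V]_\beta\le A$, and let $0\le s<\frac\beta3$. Let $R_\hbar$ be a family of density operators which are weak solutions of \eqref{vN} and satisfy \eqref{Pauli}. For each $\psi\in\mathcal S(\R^d)$ and each ball $B\subset\R^d$,
\begin{equation}\label{Main}
\sup_{0<\hbar\le1}\|\rho_\psi[R_\hbar]\|_{H^s(J\times B)}\le C(1+C_0),
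\end{equation}
where $C\equiv C(d,\beta,s,A,T,\psi,B)$. In particular, if $V$ is Lipschitz continuous in $x$ uniformly in $t$, then \eqref{Main} holds for all $s<\frac13$.
\end{theorem}

The following heuristic argument, which is not used in the proof, explains the exponent. If the motion is essentially free at the scale $1/\lambda$ during a time $\tau$, averaging gains a factor $(\lambda\tau)^{-1/2}$ at the frequency $\lambda$. The force $\nabla V_\lambda$ can change a velocity by $\lambda^{1-\beta}\tau$. The resulting displacement reaches $1/\lambda$ for $\tau=\lambda^{\beta/2-1}$, which gives $\lambda^{-\beta/4}$. But most particles see an oscillating force, and their velocity changes only by $\lambda^{1-\beta}(\tau/\lambda)^{1/2}$. This leads to $\tau=\lambda^{2\beta/3-1}$, the time scale of resonance broadening in plasma physics \cite{Du}, and to the gain $\lambda^{-\beta/3}$. Condition \eqref{Pauli} prevents the state from concentrating on the exceptional particles.

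\smallskip
Since $\beta>\frac34$, we may fix $s$ such that
\[
1-\beta<s<\beta/3,\qquad\text{and we set }\varepsilon:=\beta-3s>0.
\]
We shall prove \eqref{Main} for all exponents less than $s$, which is enough. For $u\in C([-T,T];L^2(\R^{2d}))$, set
\[
\tn u:=\sup_t\big(\|u(t)\|+\|u(t)\|_\op\big),\qquad\{u\}:=\sup_{t\ne t'}\frac{\|u(t)-S(t,t')u(t')\|}{|t-t'|^{1/2}}.
\]
We call $u$ a \emph{path} if both quantities are finite. Solutions are characterized by $\{u\}=0$. Since $S(t,t')$ preserves $\circ$ and $\dagger$,
\begin{equation}\label{Algebra}
\{u^\dagger\}=\{u\},\qquad\{u\circ v\}\le\{u\}\tn v+\tn u\{v\},\qquad\tn{u\circ v}\le\tn u\,\tn v.
\end{equation}

Pick a real Gevrey function $\varphi$ supported in $[-1,1]^d$ with $\sum_{x_0\in\mathbb Z^d}\varphi(x-x_0)^2=1$. Pick also a real, even function $\zeta$ with $\|\zeta\|_{L^2}=1$ whose inverse Fourier transform $\check\zeta$ is Gevrey and supported in $B(0,1)$. By Poisson's formula, $\sum_{\xi_0\in\mathbb Z^d}\zeta(\xi-\xi_0)^2=1$. Set
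\[
\cC:=\varphi(x)\zeta(D_y),\qquad\cN_\nu\equiv\cN_\nu(f,I):=\nu^{-1/2}\|f\|+\nu^{-s}|I|^{1/2}\tn f.
\]
For fixed $\hbar$, let $K$ be the smallest number in $[1,\infty]$ such that
\begin{equation}\label{DefK}
\|w_1\Pi_\nu\cC f\|_I\le K\cN_\nu(f,I)
\end{equation}
for all $\nu$, all $I$, all potentials with $[V]_\beta\le A$, and all solutions $f$ with $\tn f<\infty$. Our goal is to prove that $K\lesssim1$. No constant below depends on $K$.

The operator $\cC$ is bounded for the norm $\|w_1\la D_x\ra^{1/2}\cdot\|$, so that $K<\infty$ by \eqref{Quantum}. Besides, $\frac{2-\beta}{2+\beta}\le1-\frac{2\beta}3\le1-2s$ because $\beta\le1$. Hence $\Omega\le\nu^{1-2s}$ if $\hbar\nu\ge1$, and \eqref{Quantum} gives
\begin{equation}\label{High}
\nu^{-1/2}\|w_1\la D_x\ra^{1/2}f\|_I\lesssim\cN_\nu(f,I)\qquad\text{if }\hbar\nu\ge1.
\end{equation}

We first put \eqref{DefK} in dual form. For $q\equiv q(t,x,y)$ and $0\le\sigma\le1$, set
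\[
|q|_\sigma:=\sum_{|\alpha|\le2d+1}\|\la y\ra^2\la D_x\ra^{-\sigma}\partial_y^\alpha q\|_I.
\]

\begin{lemma}\label{lem:Dual}
If $f$ is a solution, and if $q$ vanishes for $x$ outside a fixed ball, then
\[
\Big|\int_I\la f,q\ra\dd t\Big|\lesssim K\sum_\nu\cN_\nu(f,I)\inf_{0\le\sigma\le1}\nu^\sigma|q|_\sigma.
\]
\end{lemma}

\begin{proof}
For $n=(x_0,\xi_0)\in\mathbb Z^{2d}$, let $\cC_n:=\varphi(x-x_0-t\xi_0)\zeta(D_y-\xi_0)$, so that $\sum_n\cC_n^2=\mathrm{Id}$. The Galilean transform $e^{-i\xi_0\cdot y}f(t,x+x_0+t\xi_0,y)$ is a solution for the potential $V(t,x+x_0+t\xi_0)$, with the same norms as $f$. Hence \eqref{DefK} holds with $\cC_n$ in place of $\cC$.

On the other hand, $\zeta(D_y-\xi_0)$ is the convolution with $e^{i\xi_0\cdot y}\check\zeta(y)$. Integrating by parts $2d+1$ times shows that
\[
\|\la y\ra^2\Pi_\nu\cC_nq\|_I\lesssim\la\xi_0\ra^{-2d-1}\nu^\sigma|q|_\sigma.
\]
For each $\xi_0$, one has $\cC_nq=0$ except for $O(\la\xi_0\ra^d)$ values of $x_0$. We conclude by writing $\la f,q\ra=\sum_{n,\nu}\la\Pi_\nu\cC_nf,\Pi_\nu\cC_nq\ra$.
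\end{proof}

The next lemma passes from solutions to paths. It is Young's argument \cite{Yo} at the critical exponent $\frac12+\frac12=1$, whence the logarithm.

\begin{lemma}\label{lem:Young}
Fix $\varphi_0\in C_c^\infty(\R^d)$ and $e\in C_c^{2d+1}(\R^d)$. Let $\Phi\in\cP_\mu$ and $q:=\varphi_0(X)\Phi(t,X)e(y)$. For each path $u$,
\[
\Big|\int_I\la u,q\ra\dd t\Big|\lesssim K\log(4\mu)\Big(\mu^{-1/2}\big(|I|^{1/2}\|u(t_0)\|+|I|\{u\}\big)+\mu^{-s}|I|\,\tn u\Big).
\]
\end{lemma}

\begin{proof}
We claim that, for each solution $f$ and each interval $I$,
\begin{equation}\label{OneStep}
\Big|\int_I\la f,q\ra\dd t\Big|\lesssim K|I|^{1/2}\cN_\mu(f,I).
\end{equation}
If $\hbar\mu\le1$, a $y$-derivative of $\Phi(t,X)$ costs a factor $\hbar\mu\le1$, so that $|q|_\sigma\lesssim\mu^{-\sigma}|I|^{1/2}$ by Lemma \ref{lem:Elem} (i). Then \eqref{OneStep} follows from Lemma \ref{lem:Dual}, since $\sum_\nu\cN_\nu\min(1,\nu/\mu)\lesssim\cN_\mu$. If $\hbar\mu>1$, it follows from \eqref{High}, since $\|w_1^{-1}\la D_x\ra^{-1/2}q\|_I\lesssim\mu^{-1/2}|I|^{1/2}$ by Lemma \ref{lem:Elem} (i).

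Cut $I$ into $2^n$ equal intervals. On each of them, set $u_n(t):=S(t,t')u(t')$, where $t'$ is its left endpoint. On each interval of generation $n+1$, whose length is $\tau=2^{-n-1}|I|$, the difference $u_{n+1}-u_n$ coincides with a solution $f$ such that $\|f\|\le\tau^{1/2}\{u\}$ and $\tn f\le2\tn u$. Summing \eqref{OneStep} over these intervals gives
\[
\Big|\int_I\la u_{n+1}-u_n,q\ra\dd t\Big|\lesssim K|I|\big(\mu^{-1/2}\{u\}+\mu^{-s}\tn u\big).
\]
We use this for $2^n<\mu$, and apply \eqref{OneStep} to $u_0$. For $2^n=\mu$, the remainder satisfies $\|u(t)-u_n(t)\|\lesssim\mu^{-1/2}\{u\}$, while $\|q(t)\|\lesssim1$.
\end{proof}

From now on, $\lambda\le1/\hbar$ and $1\le L\le\lambda^{2s}$. We measure how far a coarse-grained solution is from being a solution by
\[
\gamma_j:=\sup\big\{\{Mf\}\,:\,M\in\cM_j(\lambda,L),\ f\text{ a solution},\ \tn f\le1\big\}.
\]
This sequence is nondecreasing. By Lemma \ref{lem:M} (iii) and Duhamel's formula,
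\begin{equation}\label{Crude}
\gamma_j\le E_j/\hbar.
\end{equation}
If $u$ is a path and $S=S(t,t')$, then $Mu(t)-SMu(t')=M(u(t)-Su(t'))+(MS-SM)u(t')$. Hence
\begin{equation}\label{MPath}
\{Mu\}\le E_j\{u\}+\gamma_j\tn u,\qquad M\in\cM_j.
\end{equation}

\begin{lemma}\label{lem:Flux}
Let $M\in\cM_j$, let $f$ be a solution and $g$ a path, with $\tn f\le1$ and $\tn g\le1$. Then
\[
\begin{aligned}
\Big|\int_I\la g,[\delta[V],M]f\ra\dd t\Big|\le{}&E_j\ell\lambda^{1-\beta}|I|+E_jK\ell L\lambda^{\frac12-\beta}|I|^{1/2}\|g(t_0)\|\\
&+E_jK\ell L\lambda^{\frac12-\beta}|I|\big(\{g\}+\gamma_{j+c}+\lambda^{\frac12-s}\big).
\end{aligned}
\]
\end{lemma}

\begin{proof}
Truncating the fundamental solution of $(-\Delta)^n$, for a fixed $n$ with $2n>3d+1$, we find $e_0,e_1\in C_c^{2d+1}(\R^d)$ such that $e_0+(-\Delta)^ne_1$ is the Dirac mass at $0$. In other words, $\hat e_0(p)+\hat e_1(p)|p|^{2n}=\mathrm{Id}$. Let $\varphi_0\in C^\infty_c(\R^d)$ be equal to $1$ on $[-9,9]^d$.

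Consider an elementary operator $\mathcal E=\Phi(X)M'$ of type $(\mu,j+c)$, and set
\[
q_i:=\varphi_0(X)\Phi(t,X)e_i(y),\qquad M_0v:=M'v,\qquad M_1v:=|p|^{2n}\circ M'v.
\]
Then $\Op(q_i)=\varphi_0\Phi\,\hat e_i(p)$. By Lemma \ref{lem:M}, one has $M_0,M_1\in\cM_{j+c}$, with a larger $c$, and $\mathcal Ev=q_0\circ M_0v+q_1\circ M_1v$ for all $v$. By cyclicity of the trace,
\[
\la g,\mathcal Ef\ra=\sum_{i=0,1}\la g\circ(M_if)^\dagger,q_i\ra,\qquad\overline{\la g,\mathcal E^*f\ra}=\sum_{i=0,1}\la f\circ(M_ig)^\dagger,q_i\ra.
\]
By Lemma \ref{lem:M} (i), \eqref{Algebra} and \eqref{MPath}, each of the paths $u=g\circ(M_if)^\dagger$ and $u=f\circ(M_ig)^\dagger$ satisfies
\[
\tn u\le E_j,\qquad\|u(t_0)\|\le E_j\|g(t_0)\|,\qquad\{u\}\le E_j\{g\}+\gamma_{j+c}.
\]
Thus Lemma \ref{lem:Young} bounds the time integrals of $\la g,\mathcal Ef\ra$ and $\la g,\mathcal E^*f\ra$ by
\[
E_jK\log(4\mu)\Big(\mu^{-1/2}\big(|I|^{1/2}\|g(t_0)\|+|I|(\{g\}+\gamma_{j+c})\big)+\mu^{-s}|I|\Big).
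\]
The operators involving $\Phi(Y)$ reduce to these upon replacing $f,g$ with $f^\dagger,g^\dagger$. Indeed, $(\Phi(Y)M'v)^\dagger=\bar\Phi(X)(M'v)^\dagger$, and Lemma \ref{lem:M} (ii) applies. We conclude with Lemma \ref{lem:Decomp} and the inequality
\[
\sum_\mu\mu^{1-\beta-\sigma}\min(1,\mu/\lambda)\log(4\mu)\lesssim\ell\lambda^{1-\beta-\sigma},
\]
which holds for $1-\beta<\sigma<2-\beta$, and in particular for $\sigma=s$ and $\sigma=\frac12$.
\end{proof}

The next lemma is the heart of the argument. Up to the factor $K$, it says that a coarse-grained solution remains close to a solution during the time $L/\lambda$, as it would if there were no potential.

\begin{lemma}\label{lem:Gamma}
For each $j$, there exists $C_j$ independent of $\hbar,\lambda,L$ such that $\gamma_j\le C_jK(\lambda/L)^{1/2}$.
\end{lemma}

\begin{proof}
Let $M\in\cM_j$, let $f$ be a solution with $\tn f\le1$, and set $g(t):=Mf(t)-S(t,t_0)Mf(t_0)$. Then $g(t_0)=0$, $\tn g\le E_j$ and $\{g\}\le\gamma_j$. By \eqref{Energy},
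\[
\|g(t_1)\|^2=2\operatorname{Re}\int_I\la g,[\cT,M]f-[\delta[V],M]f\ra\dd t.
\]
Use Lemma \ref{lem:M} (iii), apply Lemma \ref{lem:Flux} to $g/E_j$, and divide by $|I|$. This gives
\[
\gamma_j^2\le E_j\Big(\frac\lambda L+\ell\lambda^{1-\beta}+K\ell L\lambda^{\frac12-\beta}\big(\gamma_{j+c}+\lambda^{\frac12-s}\big)\Big).
\]
Since $L\le\lambda^{2s}$ and $3s<\beta$, one has
\[
\ell\lambda^{1-\beta}\lesssim\lambda^{1-2s}\le\frac\lambda L,\qquad\ell L\lambda^{\frac12-\beta}=\frac{\ell L^{3/2}}{\lambda^\beta}\Big(\frac\lambda L\Big)^{1/2}\lesssim\Big(\frac\lambda L\Big)^{1/2}.
\]
With $Z:=K(\lambda/L)^{1/2}\ge1$ and $b_j:=\max(1,\gamma_j/Z)$, we obtain $b_j^2\le E_jb_{j+c}$ for all $j$. At this point $c$ and the constant in $E_j$ are fixed. Iterating,
\[
\log b_j\le\sum_{i=0}^{n-1}2^{-i-1}\log E_{j+ic}+2^{-n}\log b_{j+nc}.
\]
As $n\to\infty$, the series converges since $\log E_j=C(1+j)^2$, and the last term tends to $0$ by \eqref{Crude}.
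\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Pauli}]
Let $2\le\lambda\le1/\hbar$, and let $L_*$ be the largest power of $2$ not exceeding $\lambda^{2s}$. Define $N$ by \eqref{DefN} with $r=1$, with $L=L_*$ and with $\phi=\hat\vartheta^2$, where $\vartheta$ is an even Gevrey probability density supported in $B(0,\frac12)$. Thus $\phi\ge\cos^2\frac12$ on $B(0,1)$, and $\check\phi$ is Gevrey and supported in $B(0,1)$. Set $M:=\cC N\cC$.

We split $\chi(y/L_*)$ into dyadic pieces $\chi_L(y/L)$ with $L=1,2,4,\dots,L_*$, where $\chi_1:=\chi$ and $\chi_L:=\chi-\chi(2\,\cdot)$ for $L\ge2$. Accordingly $M=\sum_LM^L$. Setting $m_L(a):=a(L^{-2}+|a|^2)^{-1/2}\chi_L(a)$, the operator $M^L$ corresponds, at the scales $(\lambda,L)$, to
\[
\kappa=\varphi\big(a_1+\tfrac{a_3}{2\lambda}\big)\varphi\big(a_1-\tfrac{a_3}{2\lambda}\big)D\check\phi(a_3)\cdot\int\check\zeta\big(\tfrac{a_4}2-\eta\big)m_L\big(a_2+\tfrac\eta L\big)\check\zeta\big(\tfrac{a_4}2+\eta\big)\dd\eta.
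\]
This function is supported in $[-4,4]^{4d}$, and is Gevrey uniformly in $\lambda$ and $L$. Hence $M^L\in\cM_{j_0}(\lambda,L)$ for some fixed $j_0$.

Let $f$ be a solution with $\tn f=1$, so that $\lambda\cN_\lambda^2=(\|f\|+\lambda^{\frac12-s}|I|^{1/2})^2$. Apply Lemma \ref{lem:Flux} with $g=f$, for which $\{g\}=0$, and then Lemma \ref{lem:Gamma}. Summing in $L$, we get
\[
\begin{aligned}
\Big|\int_I\la f,[\delta[V],M]f\ra\dd t\Big|&\lesssim\ell^2\lambda^{1-\beta}|I|+K\ell L_*\lambda^{\frac12-\beta}|I|^{1/2}\|f\|+K^2\ell L_*^{1/2}\lambda^{1-\beta}|I|\\
&\lesssim(1+K^2\ell\lambda^{-\varepsilon})\lambda\cN_\lambda^2.
\end{aligned}
\]
On the other hand, $[\cT,\cC]=(D\varphi)(x)\cdot\nabla_y\zeta(D_y)$ is bounded, so that $[\cT,M]=\cC[\cT,N]\cC+O(1)$. Therefore \eqref{Energy} with $g=Mf$ and \eqref{Positive} give
\[
\begin{aligned}
\lambda\|w_1\Pi_\lambda\cC f\|_I^2&\lesssim\Big(1+\frac\lambda{L_*}|I|\Big)\|f\|^2+\Big|\int_I\la f,[\delta[V],M]f\ra\dd t\Big|\\
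&\lesssim(1+K^2\ell\lambda^{-\varepsilon})\lambda\cN_\lambda^2.
\end{aligned}
\]
Since $\ell\lambda^{-\varepsilon}\to0$ as $\lambda\to\infty$, there exist $\lambda_0$ and $C$, independent of $\hbar$, such that
\[
\|w_1\Pi_\lambda\cC f\|_I^2\le(C+\tfrac12K^2)\cN_\lambda^2
\]
for $\lambda_0\le\lambda\le1/\hbar$. After increasing $C$, the same inequality is trivial for $\lambda<\lambda_0$, and follows from \eqref{High} for $\lambda>1/\hbar$. Hence $K^2\le C+\frac12K^2$. Since $K$ is finite, we conclude that $K\lesssim1$.

\smallskip
It remains to return to velocity averages. Let $1-\beta<s'<s$, let $\varphi_1\in C_c^\infty(\R^d)$ be real and equal to $1$ on $B$, and take $I=[-T,T]$. For a test function $h\equiv h(t,x)$, set $q:=\varphi_1(x)h(t,x)\overline{\hat\psi(y)}$. Lemma \ref{lem:Dual} with $\sigma=s'$ gives
\[
\Big|\int_J\la f,q\ra\dd t\Big|\lesssim|q|_{s'}\lesssim\|h\|_{L^2_tH_x^{-s'}}.
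\]
Thus $\varphi_1\rho_\psi[f]$, and likewise $\varphi_1\rho_{\xi\psi}[f]$, are $O(1)$ in $L^2_tH^{s'}_x$. Next, we claim that
\[
\Big|\int_J\la f,\delta[V_\mu]q\ra\dd t\Big|\lesssim\mu^{1-\beta-s'}\|h\|_{L^2_tH_x^{1/2}}.
\]
If $\hbar\mu\le1$, each derivative $\partial_y^\alpha\delta[V_\mu]$ belongs to $C_\alpha\la y\ra\mu^{1-\beta}\cP_\mu$ for fixed $y$, and the claim follows from Lemmas \ref{lem:Elem} (i) and \ref{lem:Dual} with $\sigma=s'$. If $\hbar\mu>1$, it follows from Lemma \ref{lem:Elem} (i) with $\sigma=\frac12$ and from \eqref{High}. Summing in $\mu$ shows that $\varphi_1G$ is $O(1)$ in $L^2_tH_x^{-1/2}$. Multiply \eqref{Moment} by $\varphi_1$; the additional term $\nabla\varphi_1\cdot\rho_{\xi\psi}[f]$ is $O(1)$ in $L^2$. By \eqref{Time1} and homogeneity, every solution satisfies
\begin{equation}\label{MainF}
\|\rho_\psi[f]\|_{H^{s'}(J\times B)}\lesssim\|f\|+\|f\|_\op.
\end{equation}
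For $R_\hbar=\hbar^d\Op(f)$ as in the theorem, both $\|f\|^2$ and $\|f\|_\op$ are at most $(2\pi)^dC_0$, and the proof is complete.
\end{proof}

Letting $\hbar\to0$ gives an estimate for the classical equation.

\begin{corollary}\label{cor:Classical}
Let $\frac34<\beta\le1$ and $0\le s<\frac\beta3$. Let $[V]_\beta\le A$, and assume that $\nabla_xV$ and $\nabla^2_xV$ are bounded. The solution $F$ of \eqref{Liouville} with initial data $F^{in}\in L^1\cap L^\infty(\R^{2d})$ satisfies
\begin{equation}\label{Classical}
\Big\|\int_{\R^d}F\psi(\xi)\dd\xi\Big\|_{H^s(J\times B)}\le C\|F^{in}\|_{L^1\cap L^\infty},
\end{equation}
where $C\equiv C(d,\beta,s,A,T,\psi,B)$ does not depend on the bounds on $\nabla_xV$ and $\nabla_x^2V$.
\end{corollary}

\begin{proof}
Assume first that $F^{in}$ is a probability density bounded by $1$. Let $|z\ra$ be the Gaussian coherent state centered at $z\in\R^{2d}$, and set $R_\hbar(0):=\int F^{in}(z)|z\ra\la z|\dd z$; see for instance \cite{LP}. This density operator satisfies \eqref{Pauli} with $C_0=1$, because $\int|z\ra\la z|\dd z=(2\pi\hbar)^d\,\mathrm{Id}$. Its Wigner function is a Gaussian mollification of $F^{in}$, and tends to $F^{in}$ in $L^2$. Since $\delta[V]=-iy\cdot\nabla_xV+O(\hbar|y|^2)$, each weak $L^2$ limit point of $W_\hbar[R_\hbar]$ solves \eqref{Liouville} with initial data $F^{in}$. It is equal to $F$ by the method of characteristics, and \eqref{Classical} follows from \eqref{Main} by lower semicontinuity.

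Next assume that $0\le F^{in}\le\frac12$ and that $a:=1-\int F^{in}\ge0$. Fix a probability density $F_0\le\frac12$. The previous case applies to $F_0$ and to $F^{in}+aF_0$, and gives a uniform bound for $F^{in}$. The general case follows by linearity.
\end{proof}

\begin{remark}
Estimate \eqref{MainF} also gives information under the sole assumption \eqref{HS}: for all $\beta\in(\frac34,1]$, the family $\rho_\psi[R_\hbar]$ is relatively compact in $L^1(J\times B)$. Indeed, split $R_\hbar$ by the spectral theorem at the level $n(2\pi\hbar)^d$. Both parts solve \eqref{vN}. The averages of the lower part are bounded in $H^{s'}(J\times B)$ for each $n$. The upper part has trace at most $C_0^2/n$, so that its averages are $O(1/n)$ in $L^\infty_tL^1_x$.
\end{remark}


\section{Trapped particles and optimality of the exponents}\label{sec:Sharp}

In this section, $\psi(\xi)=e^{-|\xi|^2}$. A single bound state in a fixed potential well is enough to saturate Theorem \ref{thm:HS}.

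\begin{proposition}\label{prop:HS}
Let $0<\beta\le2$ and $V(x):=|x_1|^\beta\la x_1\ra^{-(\beta-1)_+}$, so that $[V]_\beta<\infty$. For each $s>\frac\beta4$, there exists a family $R_\hbar$ of density operators solving \eqref{vN} and satisfying \eqref{HS} such that, for all small enough $\hbar$,
\[
\|\rho_\psi[R_\hbar]\|_{L^2(J;H^s(\R^d))}\gtrsim\hbar^{-\frac{4s-\beta}{2(2+\beta)}}.
\]
\end{proposition}

In particular, the exponent $1/4$ in Theorem \ref{thm:GM} is optimal under the assumptions of that theorem. To exceed it for all Lipschitz potentials, some condition on the states such as \eqref{Pauli} is necessary.

\begin{proof}
Set $a:=\hbar^{2/(2+\beta)}$. In the variable $z=x_1/a$, the operator $-\frac{\hbar^2}2\partial_{x_1}^2+V$ becomes $a^\beta(-\frac12\partial_z^2+a^{-\beta}V(az))$. Let $u_\hbar(z)$ be its real, normalized ground state. Since $V(z)\le a^{-\beta}V(az)\le|z|^\beta$, one has $\int(|u_\hbar'|^2+Vu_\hbar^2)\dd z\lesssim1$. Thus the family $u_\hbar$ is relatively compact in $L^2(\R)$.

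Let $P_\hbar$ be the orthogonal projection on $a^{-1/2}u_\hbar(x_1/a)$. Let $\Gamma_n$ be the Gaussian density operator on $L^2(\R^n)$ with Wigner function $\pi^{-n}e^{-|x|^2-|\xi|^2}$, so that $\tr(\Gamma_n^2)=\hbar^n$, with the convention $\Gamma_0=1$. The solution $Q_\hbar$ of \eqref{vN} with initial data $\hbar^{1/2}P_\hbar\otimes\Gamma_{d-1}$ satisfies $\tr Q_\hbar=\hbar^{1/2}$ and $\tr(Q_\hbar^2)=\hbar^d$. Its first factor is stationary, while the second one evolves freely. Hence
\[
\rho_\psi[Q_\hbar]=\hbar^{1/2}a^{-1}\varrho_\hbar(x_1/a)\,g(t,x_2,\dots,x_d),
\]
where $g>0$ is independent of $\hbar$, and where
\[
\varrho_\hbar(z)=\tfrac1{2\sqrt\pi}\int_\R e^{-y^2/4}u_\hbar\big(z+\tfrac{\hbar y}{2a}\big)u_\hbar\big(z-\tfrac{\hbar y}{2a}\big)\dd y.
\]
Since $\hbar/a\to0$, compactness implies that $\varrho_\hbar-u_\hbar^2\to0$ in $L^1$, and that the probability densities $u_\hbar^2$ are tight. Therefore $|\hat\varrho_\hbar|\ge\frac12$ on a fixed neighborhood of $0$ for small $\hbar$, and
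\[
\|\rho_\psi[Q_\hbar]\|_{L^2_tH^s_x}\gtrsim\hbar^{1/2}a^{-\frac12-s}=\hbar^{-\frac{4s-\beta}{2(2+\beta)}}.
\]
Finally, let $R'_\hbar$ be the solution with initial data $\Gamma_d$. Both $R'_\hbar$ and $Q_\hbar+(1-\hbar^{1/2})R'_\hbar$ are density operators satisfying \eqref{HS}. By the triangle inequality, one of them has the required property for each small $\hbar$.
\end{proof}

To saturate Theorem \ref{thm:Pauli}, we use many travelling waves, whose trapping regions occupy almost a fixed fraction of the phase space. If $\beta<\frac34$, these regions can moreover be shaken very fast without losing their content.

\begin{proposition}\label{prop:Pauli}
Let $0<\beta\le1$ and $0<s\le1$. Assume that $s>\frac\beta3$, or that $\beta<\frac34$. Then there is no constant $C$ such that \eqref{Main}, with $B=B(0,2)$ and $C_0=1$, holds for all smooth potentials $V\equiv V(t,x)$ with $[V]_\beta\le1$ and all families of density operators satisfying \eqref{vN} and \eqref{Pauli}. The classical estimate \eqref{Classical} fails as well.
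\end{proposition}

\begin{proof}
The proof of Corollary \ref{cor:Classical} derives \eqref{Classical} from \eqref{Main} for any $\beta$ and $s$, so that it suffices to disprove \eqref{Classical}. We may take $d=1$; in higher dimension, multiply by a fixed Gaussian solution of the free transport equation in the other variables.

Let $N\to\infty$ along the powers of $2$. The Rudin-Shapiro signs $r_0,\dots,r_{N-1}\in\{\pm1\}$ satisfy $|\sum_jr_je^{ij\theta}|\le\sqrt{2N}$ for all real $\theta$: see \cite{Ru}. With $\eta>0$ to be chosen, set
\[
P:=N^\eta,\qquad v_0:=\frac1{NP},\qquad\mu:=N^{\frac3{2\beta}}
\]
(here $\mu$ need not be a power of $2$), and
\[
V(t,x):=-v_0^2\sum_{j=0}^{N-1}r_j\cos\big(\mu(x-jt/N-\Xi(t))\big).
\]
Then $[V]_\beta\lesssim\mu^\beta v_0^2\sqrt N=P^{-2}\to0$. The smooth function $\Xi$ will be chosen so that $\Xi(0)=0$, $|\Xi|\le1$, $|\Xi'|\le1$, and so that $e:=\Xi''/(\mu v_0^2)$ satisfies
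\begin{equation}\label{Slow}
\sup_J|e|+\int_J|e'(t)|\dd t\to0.
\end{equation}

Fix $j$. Choose $\theta_j\in\{0,\pi\}$ with $\cos\theta_j=r_j$, and use the variables
\[
\theta:=\mu(x-jt/N-\Xi(t))-\theta_j,\qquad w:=\frac{\xi-j/N-\Xi'(t)}{v_0},\qquad\tau:=\mu v_0t.
\]
Set $H_0(\theta,w):=\frac12w^2+1-\cos\theta$. We claim that, for large $N$ and uniformly in $j$,
\begin{equation}\label{Trap}
H_0\le\tfrac14\text{ at }t=0\quad\Longrightarrow\quad H_0\le\tfrac12\text{ for all }t\in J
\end{equation}
along the characteristics of \eqref{Liouville}. In the new variables, these characteristics solve
\[
\frac{\mathrm d\theta}{\mathrm d\tau}=w,\qquad\frac{\mathrm dw}{\mathrm d\tau}=-\sin\theta-e-(\partial_\sigma b)(P\tau,\theta),
\]
where
\[
b(\sigma,\theta):=\sum_{l\ne j}r_jr_l\frac{\cos(\theta-(l-j)\sigma)}{l-j}.
\]
The function $b$ and all its $\theta$-derivatives are $O(\log N)=o(P)$. In terms of $\theta$ and $\tilde w:=w+b/P$, the system is Hamiltonian, with
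\[
H(\sigma,\theta,\tilde w,e)=H_0(\theta,\tilde w-b(\sigma,\theta)/P)+e\theta,\qquad\sigma=P\tau.
\]
Since the equations are periodic in $\theta$, we may work in the region $|\theta|,|\tilde w|\le3$.

Freeze $e\in[-1,1]$, and eliminate the fast phase $\sigma$ by the classical averaging procedure \cite{AKN}, which we recall. Suppose that the Hamiltonian is $\bar H+P^{-n}H'$, where $\bar H$ does not depend on $\sigma$, where $H'$ is $2\pi$-periodic in $\sigma$ with mean zero, and where both are bounded uniformly in $N$ and $j$, together with each of their derivatives in $(\theta,\tilde w,e)$. The generating function
\[
\theta w_*-P^{-n-1}\int_0^\sigma H'(\sigma',\theta,w_*,e)\dd\sigma'
\]
defines a canonical transformation, with new momentum $w_*$, which is periodic in $\sigma$ and differs from the identity by $O(P^{-n-1})$. The new Hamiltonian is $\bar H+O(P^{-n-1})$, with all its derivatives in the new variables and in $e$. Adding the mean of this remainder to $\bar H$, we recover the same structure with $n+1$ in place of $n$.

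Start from $n=0$, and stop at a fixed $n$ such that $\mu P^{-n}\to0$. The last $\bar H$, written in the original variables, is a function $\mathcal I(\sigma,\theta,\tilde w,e)=H_0(\theta,w)+e\theta+o(1)$, with $\partial_e\mathcal I=O(1)$, whose $\tau$-derivative along the frozen flow is $O(P^{-n})$. Along the true flow, as long as $H_0\le\frac12$, the variation of $\mathcal I$ is therefore
\[
O\Big(\mu v_0TP^{-n}+\int_J|e'(t)|\dd t\Big)=o(1).
\]
A continuity argument proves \eqref{Trap}.

At $t=0$, the set $\{H_0\le\frac14\}$ is a row of cells in the $(x,\xi)$ plane, with spacing $2\pi/\mu$. Each cell has area $c_0v_0/\mu$, where $c_0>0$ is an absolute constant. Let $F_j$ be the solution of \eqref{Liouville} whose initial data is the indicator function of the cells centered in $|x|\le T+3$, and let $\rho_j:=\int F_j\psi\dd\xi$. For $P>2$, the $F_j$ have disjoint supports, and their total mass is $O(1/P)$. Hence all the sums $\sum_j\pm F_j$ are bounded in $L^1\cap L^\infty$. By \eqref{Trap}, the mass of each cell stays in the corresponding component of $\{H_0\le\frac12\}$, where $\cos\theta\ge\frac12$ and $|w|\le1$. Fix $0\le\varphi_1\in C_c^\infty(-1,1)$ with $\int\varphi_1=1$.

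\smallskip
If $s>\frac\beta3$, take $\Xi=0$ and $\eta<\frac{3s}{2\beta}-\frac12$. For all $t\in J$, one has $\int\rho_j\varphi_1\cos\theta\dd x\gtrsim v_0$, while $\|\varphi_1\cos\theta\|_{H^{-s}}\lesssim\mu^{-s}$. Thus the norm of $\rho_j$ in the Hilbert space $L^2(J;H^s(-1,1))$ is $\gtrsim v_0\mu^s$. By the parallelogram identity, there is a choice of signs for which the norm of $\sum_j\pm\rho_j$ is
\[
\gtrsim\sqrt Nv_0\mu^s=N^{\frac{3s}{2\beta}-\frac12-\eta}\to\infty.
\]

If $\beta<\frac34$, define $\alpha>0$ by $4\alpha=\frac3{2\beta}-2$. Take $\eta<\alpha s$, $\omega:=N^\alpha$ and $\Xi(t):=\omega^{-1}\sin\omega t$. The left-hand side of \eqref{Slow} is $O(\omega^2/(\mu v_0^2))=O(N^{2\eta-2\alpha})$, so that \eqref{Slow} holds. Summing over the cells and then over $j$ produces Riemann sums, and
\[
\int\varphi_1\sum_j\rho_j\dd x=\frac{c_0}{2\pi P}\big(\Psi(\omega t)+o(1)\big),\qquad\Psi(\sigma):=\int_0^1\psi(\xi+\cos\sigma)\dd\xi,
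\]
uniformly in $t\in J$. The periodic function $\Psi$ is not constant, so that it has a nonzero Fourier coefficient of some index $m\ne0$. Test $\sum_j\rho_j$ against $\varphi_1(x)\varphi_1(t/T)e^{-im\omega t}$, whose norm in $H^{-s}(\R^2)$ is $O(\omega^{-s})$. We find that
\[
\Big\|\sum_j\rho_j\Big\|_{H^s(J\times(-1,1))}\gtrsim\frac{\omega^s}P=N^{\alpha s-\eta}\to\infty.\qedhere
\]
\end{proof}

\begin{remark}
Some questions are not settled here. Theorem \ref{thm:Pauli} and Proposition \ref{prop:Pauli} leave aside the endpoints $s=\beta/3$ and $\beta=3/4$, and do not identify the best exponent under \eqref{Pauli} for $1<\beta<2$. We do not know whether Theorem \ref{thm:HS} (2) extends to $3/4<\beta\le4/5$. Finally, the potentials in Proposition \ref{prop:Pauli} depend on time, unlike the one in Proposition \ref{prop:HS}, and we make no claim that Theorem \ref{thm:Pauli} is optimal among time-independent potentials.
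\end{remark}


\end{document}
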